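\documentclass[aps,pre,onecolumn]{revtex4}
\usepackage{amsfonts,amssymb,amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tr}{\mathrm{tr}\,}
\newcommand{\av}[1]{\langle #1\rangle}
\begin{document}

\title{Size-Independent Synchronizability and the Advantage of Heterogeneity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Degree-normalized coupling was proposed as a way to make a heterogeneous network as synchronizable as a homogeneous one of the same mean degree, whatever its size. This is now known to fail for very large networks, while the spanning trees that optimize the eigenvalues amplify noise without bound. Here we optimize over all directed, nonnegative weightings of a given random network of chaotic maps, and we ask for the largest expansion rate $a_c$ at which the response to noise stays bounded as the network grows. We prove that $a_c^2=[1+o(1)]\av{k^2}/(2\av{k})$ at large minimum degree, for a class of degree distributions that includes power laws with exponent $\gamma>3$. The value predicted for degree normalization is $\av{k}/4$. For random regular networks of even degree $k\ge6$ the threshold is exactly $k/2$, and for $2<\gamma\le3$ it is infinite. The optimum is approached by an explicit weighting, and negative weights can increase $a_c^2$ by at most a factor of two. The maximum synchronizability is therefore set by the second moment of the degree distribution, and it grows with heterogeneity.
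\end{abstract}

\maketitle

\section{Introduction}

How well a network of oscillators can synchronize depends both on its topology and on the strengths of its links. With uniform strengths, a broad degree distribution hinders synchronization even though it shortens the distances between nodes \cite{NMLH}. Motter, Zhou, and Kurths \cite{MZK} addressed this paradox by giving each input of a node of degree $k_i$ the weight $k_i^{-\beta}$. Using approximations and numerical evidence, they concluded that $\beta=1$ gives the best synchronizability and the lowest cost. They also concluded that the underlying diffusion then has mixing parameter $\mu\approx2/\sqrt{\av{k}}$, for any degree distribution and any size $N$. For chaotic maps that stretch perturbations by a factor $a$ per step, this means synchronization when
\begin{equation}
a^2<\av{k}/4. \label{old}
\end{equation}

Later work changed this picture in two ways. First, Eq.~(\ref{old}) does not survive the limit $N\to\infty$. For $\beta=1$ the edge of the limiting spectrum is set by the minimum degree \cite{SDM}, and a rigorous statement for bounded degrees is given in Ref.~\cite{DM}. Synchronization thus requires $a^2\le k_{min}^2/[4(k_{min}-1)]$, the Ramanujan value attained by random $k_{min}$-regular networks \cite{Friedman}. Second, more general weightings were studied \cite{weights}, and Nishikawa and Motter \cite{NM} showed that all nonzero eigenvalues of the coupling matrix can be made equal, for example by using a directed spanning tree. This settles the optimization of the eigenvalues. Such couplings can, however, have large transients and be sensitive to perturbations \cite{fragile}. As we show below, the response of a spanning tree to noise diverges with $N$ for every $a>1$.

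This leaves open the question raised by Ref.~\cite{MZK}: how much synchronizability can a given network offer \emph{independently of its size}? The closest results we know concern uniform input weights on random directed networks \cite{TWG}. For bounded degrees, Coste \cite{Coste} bounded their mixing parameter from above, and Bordenave and Zhu \cite{BZ} recently matched this bound from below. With $k_i/2$ inputs and outputs per node, it corresponds at best to $a^2<\av{k}/2$. These theorems describe the eigenvalues of one weighting. They do not say what other weightings can achieve, and the eigenvalues of directed networks obey no general bound of Alon--Boppana type \cite{BZ}.

In this paper we require the mean-square response to noise to stay bounded as $N\to\infty$, and we optimize over all weightings. We find that the threshold for $a^2$ is essentially $\kappa/2$, where $\kappa=\av{k^2}/\av{k}$. It exceeds Eq.~(\ref{old}) by the factor $2\av{k^2}/\av{k}^2$, which is unbounded over scale-free networks (SFNs). We construct a coupling that reaches this value, and we prove matching upper bounds that assume neither symmetry nor reversibility.

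Section~\ref{s2} states the problem and the results. The coupling is constructed in Sec.~\ref{s3} and analyzed in Sec.~\ref{s4}. The upper bounds are proved in Sec.~\ref{s5}. Section~\ref{s6} treats the cost, and Sec.~\ref{s7} concludes.

\section{Formulation of the Problem}
\label{s2}

We define the model and a size-independent measure of synchronizability, and we state the main results.

\subsection{Synchronization Model}

Fix a degree distribution with minimum degree $k_{min}\ge5$ and finite mean. Averages over it are written $\av{\cdot}$. The degrees $k_1,\ldots,k_N$ lie in its support and have even sum. Their empirical distribution and their mean converge to the given ones as $N\to\infty$, which implies $\max_ik_i=o(N)$. The half-links are paired uniformly at random. If $\sum_ik_i^2=O(N)$, the probability of having no self- or repeated links is bounded away from zero \cite{Janson}, so our results also hold when such links are prohibited.

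As in Sec.~VI of Ref.~\cite{MZK}, we consider coupled maps,
\begin{equation}
x_i(t+1)=\sum_jP_{ij}f(x_j(t)),\qquad P=I-\sigma G,
\end{equation}
where $G$ has zero row sums and $\sigma$ is the overall strength. A \emph{coupling} is any real matrix $P$ with unit row sums such that $P_{ij}=0$ unless $i=j$ or $i$ and $j$ are linked. It may depend on the whole network. We call it \emph{convex} if all its entries are nonnegative, which is the usual condition that keeps the states in the interval on which $f$ acts.

\subsection{Synchronizability}

Add weak independent noise at each node and each step. Near a synchronized orbit $s(t)$, and in units of the noise amplitude, deviations obey $\eta(t+1)=f'(s(t))P\eta(t)+\xi(t)$. If $|f'|=a>1$, as for tent maps, the stationary mean-square deviation of a node from the network average is
\begin{equation}
W(P,a)=\frac1N\sum_{t\ge0}a^{2t}\,\|(I-J)P^t\|_F^2. \label{W}
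\end{equation}
Here all entries of $J$ equal $1/N$, and $\|\cdot\|_F$ is the Frobenius norm. This is the analog, for unstable units, of a standard measure of coherence \cite{width}. For other maps, $a^{2t}$ is replaced by the mean squared derivative of the $t$th iterate. The thresholds below are unchanged whenever this mean is $a^{2t+o(t)}$.

Let $\mu$ be the largest modulus among the eigenvalues of $P$ after one copy of the eigenvalue 1 is removed. Since $(I-J)P^t=[(I-J)P]^t$ for $t\ge1$, the error $W$ is finite exactly when $a\mu<1$. This is the master stability condition \cite{PC}. We require in addition that $W$ not grow with $N$.

We say that $a$ is \emph{sustainable} if, for every $\delta>0$, there is a constant $C$ with the following property: for all large $N$, with probability at least $1-\delta$, the network has a convex coupling with $W(P,a)\le C$. The \emph{maximum synchronizability} $a_c$ is the supremum of the sustainable values.

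\subsection{Main Results}

Define
\begin{equation}
\kappa=\frac{\av{k^2}}{\av{k}},\qquad
r=\frac{2\av{\lfloor k^2/4\rfloor}}{\av{k}}\ge\frac{\kappa}{2}-\frac1{2\av{k}}.
\end{equation}
Both quantities may be infinite.

\begin{theorem}\label{t1}
Every $a>1$ with $a^2<r$ is sustainable. It is sustained by the coupling in Eq.~(\ref{rule}), with parameters that do not depend on $N$.
\end{theorem}

\begin{theorem}\label{t2}
Let $\kappa<\infty$. The infimum of $W(P,a)$ tends to infinity in probability in each of the following cases.

(a) The infimum is over all real couplings, and $a^2>\kappa-1$.

(b) The infimum is over convex couplings, the degrees are at most a constant $k_{max}$, and
\[
a^2>\frac\kappa2+\frac{k_{max}-\kappa}{2(\kappa-1)}.
\]

(c) The infimum is over convex couplings, and
\[
a^2>2+\left(\frac{\av{k^{2+\epsilon}}}{2\av{k}}\right)^{1/(1+\epsilon)},\qquad \epsilon=\frac3{\ln k_{min}}.
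\]
\end{theorem}

\begin{corollary}
(i) For random regular networks of even degree $k\ge6$, $a_c^2=k/2$.

(ii) $a_c=\infty$ if and only if $\av{k^2}=\infty$.

(iii) Fix $\epsilon_0>0$ and $C_0\ge1$. Uniformly over distributions with $\av{k^{2+\epsilon_0}}\le C_0\kappa^{\epsilon_0}\av{k^2}<\infty$,
\begin{equation}
a_c^2=\frac{\av{k^2}}{2\av{k}}\left[1+O\!\left(\frac1{\ln k_{min}}\right)\right]. \label{new}
\end{equation}
\end{corollary}

Parts (i) and (ii) follow from Theorem~\ref{t1} combined with Theorem~\ref{t2}(b) and \ref{t2}(a), respectively. For (iii), take $k_{min}$ so large that $\epsilon\le\epsilon_0$; smaller values are covered by Theorem~\ref{t2}(a). Jensen's inequality gives $\av{k^{2+\epsilon}}\le C_0^{\epsilon/\epsilon_0}\kappa^\epsilon\av{k^2}$. The bound in Theorem~\ref{t2}(c) is then at most $2+(\kappa/2)(2C_0^{1/\epsilon_0})^\epsilon$, and Eq.~(\ref{new}) follows because $\kappa\ge k_{min}$.

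For SFNs with degree distribution proportional to $k^{-\gamma}$ on $k\ge k_{min}$, this gives $a_c=\infty$ if $2<\gamma\le3$. For fixed $\gamma>3$ and $k_{min}\to\infty$, it gives $a_c^2\sim k_{min}(\gamma-2)/[2(\gamma-3)]$.

\section{Directed Diffusion and the Use of Heterogeneity}
\label{s3}

We first make the links one-way, so that a perturbation is not sent straight back to its source. We then let each node favor the neighbors that average over many other nodes. Throughout Secs.~\ref{s3} and \ref{s4} we assume $1<a^2<r$.

\subsection{Orientation}

Group the half-links of each node into pairs, leaving one single if the degree is odd. Fix $\alpha\in(0,1)$. At a fraction $\alpha$ of the nodes of each even degree (rounded down), split one pair into two singles. Every node keeps at least two pairs, and the number of singles is of order $N$.

Following links and pairs alternately decomposes the network into open trails, which end at singles, and some number $Z$ of closed trails. Orient each trail by a fair coin. Each link becomes an arc $u\to v$, with a \emph{tail} at $u$ and a \emph{head} at $v$. The arc means that $u$ may take input from $v$.

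The number of open trails is fixed, so an oriented pairing has probability proportional to $2^{-Z}$. Compare this with the uniform law on the same outcomes. Under the uniform law, one member of each pair and half of the singles are chosen as tails, and the $n$ tails are matched uniformly to the $n$ heads. If there are $n'$ pairs, then under this law
\[
\E Z=\sum_{\ell\le n'}\frac1\ell\prod_{j<\ell}\frac{n'-j}{n-j}\le\sum_{\ell\ge1}\frac{(n'/n)^\ell}{\ell}.
\]
This is bounded, since $n'/n$ stays away from 1. By Jensen's inequality, the true law has density $2^{-Z}/\E2^{-Z}\le2^{\E Z}$ with respect to the uniform one. It therefore suffices to prove Theorem~\ref{t1} under the uniform law, which we use from now on.

Let $k_u^+$ and $k_u^-$ be the numbers of tails and heads at $u$. Node $u$ will use only its first $d_u=\min\{k_u^+,K\}$ tails, where $K\ge2$ is a constant. Thus $2\le d_u\le K$. At the node of a uniformly chosen head, $d_u$ has a limiting law, which gives positive probability to every value that $d_u$ can take. Let $D$ have this law, and put $\rho=\E D$.

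The number $\rho$ is the limit of $n^{-1}\sum_uk_u^-d_u$. We have $n/N\to\av{k}/2$, and $k_u^+k_u^-=\lfloor k_u^2/4\rfloor$ at every node with no split pair. Taking $\alpha$ small and $K$ large, we can therefore fix $b$ and $b'$ with
\begin{equation}
a<b<b'<\sqrt\rho.
\end{equation}

\subsection{Diffusion Process}

Let $w_j(u)$ count the walks of length $j$ from $u$ along used arcs, so that $w_0=1$ and $w_{j+1}(u)=\sum_{u\to v}w_j(v)$. For an integer $L$, give each used arc $u\to v$ the weight
\begin{equation}
P_{uv}=\frac{w_L(v)}{w_{L+1}(u)}. \label{rule}
\end{equation}
Weights of repeated arcs are added. This is a convex coupling. For $L=0$ it is the rule $\beta=1$ on the oriented network. Weights of this form were introduced on undirected networks by Sinatra \emph{et al.}, as local approximations of the maximal-entropy random walk \cite{MERW}.

For $L\ge1$, call $c(v)=(w_1(v),\ldots,w_L(v))$ the \emph{color} of $v$, and denote its last entry by $|c|$. The number of possible colors is $\chi\le K^{L^2}$. Give the head and the tail of every arc $u\to v$, used or not, the color of $v$. Let $n_c$ be the number of arcs of color $c$.

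The number $w_{j+1}(u)$ is determined by the $j$th entries of the colors on the used tails of $u$. By induction on $j$, every color-preserving matching of tails to heads reproduces the same colors. Hence, \emph{given the colors of all half-links, the matching consists of independent uniform bijections, one for each color}. The colors also determine the weight $\pi_e$ that Eq.~(\ref{rule}) assigns to each tail $e$. We put $\pi_e=0$ for unused tails.

\subsection{Mean Field Matrices}

For $s\ge1$, define the $\chi\times\chi$ matrix
\begin{equation}
(V_s)_{cc'}=\frac1{n_c}\sum_{v:\,c(v)=c}k_v^-\sum_{\substack{e\text{ tail at }v\\ \text{of color }c'}}\pi_e^s.
\end{equation}
Explore the used arcs to a fixed depth, starting from one or two random heads. Only a bounded number of tails is examined and $\max_ik_i=o(N)$, so no node is met twice, with probability $1-o(1)$. The empirical law of these neighborhoods thus converges in probability to that of a Galton--Watson tree with offspring law $D$ and root $o$. Every possible color has positive probability in this tree. Therefore each $n_c/n$ has a positive limit, and $V_s$ converges to
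\[
(\bar V_s)_{cc'}=\E\Big[\sum_{o\to v}P_{ov}^s\,\mathbf 1\{c(v)=c'\}\;\Big|\;c(o)=c\Big].
\]

\begin{lemma}\label{l1}
Let $\delta>0$. For large enough $L$, the following hold.

(i) There is $\theta_2<1/b'^2$ with $\bar V_2y\le\theta_2y$, where $y_c=1/|c|$.

(ii) For $s=L^3$, $\sum_{\ell\ge1}b'^{\,s\ell}\,\tr\bar V_s^\ell<\delta$.

(iii) Apart from a simple eigenvalue 1, all eigenvalues of $\bar V_1$ have modulus less than $1/a$.
\end{lemma}

\emph{Proof.} Given the first $L$ generations of the tree, which determine $c(o)$, the ratio $Q=w_{L+1}(o)/w_L(o)$ is the mean of at least $2^L$ independent copies of $D$. By Hoeffding's inequality, it deviates from $\rho$ by more than $x$ with conditional probability at most $2\exp(-2^Lx^2/K^2)$.

Equation~(\ref{rule}) gives $\sum_{o\to v}P_{ov}^s\,w_L(v)^{1-s}=w_L(o)^{1-s}Q^{1-s}$. So $\bar V_s$ multiplies each entry of the positive vector $(|c|^{1-s})_c$ by at most
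\[
\theta_s=\max_c\E[Q^{1-s}\mid c(o)=c].
\]
In particular, $\tr\bar V_s^\ell\le\chi\theta_s^\ell$. For fixed $s$ we have $\theta_s\to\rho^{1-s}$ as $L\to\infty$, which proves (i).

For (ii), fix $\rho'\in(b',\rho)$. Then $\theta_s\le\rho'^{\,1-s}+2\exp[-2^L(\rho-\rho')^2/K^2]$. With $s=L^3$ this gives $K^{L^2}b'^{\,s}\theta_s\to0$, as required.

For (iii), note that $\bar V_1$ is stochastic, and consider its action on functions $F$ of the color modulo constants. Choose the representative with $\E[w_L(o)F(c(o))]=0$, and set $\|F\|^2=\E|w_L(o)F(c(o))|^2$. The variable $\Sigma=\sum_{o\to v}w_L(v)F(c(v))$ is a sum of $D$ independent centered terms. Hence $\E\Sigma=0$ and $\E|\Sigma|^2=\rho\|F\|^2$. Moreover,
\[
|c|\,(\bar V_1F)(c)=\E[\Sigma/Q\mid c(o)=c],
\]
so $\|\bar V_1F\|^2\le\theta_3\rho\|F\|^2$ by the Cauchy--Schwarz inequality. To center $\bar V_1F$ we subtract the constant $\rho^{-L}\E[\Sigma(1/Q-1/\rho)]$. Its norm is $o(1)\|F\|$, because $\E w_L(o)^2=O(\rho^{2L})$. The induced map thus has norm at most $\rho^{-1/2}+o(1)<1/a$. $\square$

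\section{Mixing Rate and Synchronization Error}
\label{s4}

We now prove Theorem~\ref{t1} by bounding the resolvent of $P$. We work with the characteristic polynomial outside the spectrum, following Bordenave, Chafa\"{\i}, and Garc\'{\i}a-Zelada and the extensions of their method to sparse matrices \cite{charpoly}. The use of exterior powers to average determinants over a group also has precedents \cite{exterior}.

Fix $\delta$ and $L$ as in Lemma~\ref{l1}, and condition on the tails, heads, and colors. By passing to subsequences, we may treat the limits of $n_c/n$ and $V_s$ as deterministic limits. The constants below depend only on the fixed parameters.

\subsection{A Bound on Determinants}

\begin{lemma}\label{l2}
Let $\mathcal H_c$ be the space of zero-sum vectors in $\mathbb C^{n_c}$. Let $U$ act on $\mathcal H=\bigoplus_c\mathcal H_c$ by independent uniform permutations of the coordinates of each color. Let $M$ be a fixed linear map on $\mathcal H$ whose blocks satisfy
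\[
\sum_{c'}\|M_{cc'}\|_F^2\,y_{c'}\le\theta\,(n_c-1)\,y_c\quad\text{for all }c,
\]
with all $y_c>0$ and $\theta<1$. Then $\E|\det(I-UM)|^2\le(1-\theta)^{-\chi}$.
\end{lemma}

\emph{Proof.} The determinant is the alternating sum of the traces of $UM$ on the exterior powers of $\mathcal H$. These powers split into the spaces $\bigotimes_c\wedge^{j_c}\mathcal H_c$, indexed by $j=(j_c)$, of dimension $m_j=\prod_c\binom{n_c-1}{j_c}$. They carry irreducible and pairwise inequivalent representations of the product of the symmetric groups \cite{FH}.

Choose an orthonormal basis in each $\mathcal H_c$. Schur orthogonality gives
\[
\E|\det(I-UM)|^2=\sum_j\frac1{m_j}\sum_{\mathcal I,\mathcal I'}|\det M_{\mathcal I\mathcal I'}|^2,
\]
where $\mathcal I$ and $\mathcal I'$ each contain $j_c$ basis indices of color $c$. Let $Y$ act as $y_c$ on $\mathcal H_c$, and write $y^j=\prod_cy_c^{j_c}$. By the Cauchy--Binet formula and Hadamard's inequality,
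\[
y^j\sum_{\mathcal I'}|\det M_{\mathcal I\mathcal I'}|^2\le\det(MYM^*)_{\mathcal I\mathcal I}\le\prod_{i\in\mathcal I}(MYM^*)_{ii}.
\]
The diagonal entries of color $c$ have mean at most $\theta y_c$. By Maclaurin's inequality, the right-hand side summed over $\mathcal I$ is at most $m_jy^j\theta^{\sum_cj_c}$. Summing over $j$ proves the lemma. $\square$

\subsection{Fluctuations Around the Mean Field}

Number the tails and the heads of each color. Then $P=T\Pi H$, where $T_{ue}=\pi_e$ if the tail $e$ is at $u$, $H_{hv}=1$ if the head $h$ is at $v$, and the other entries of $T$ and $H$ vanish. The matrix $\Pi$ is the block-diagonal permutation matrix of the matching.

Let $\bar\Pi=\E\Pi$, which is the orthogonal projection onto the vectors constant on each color. Put $U=\Pi-\bar\Pi$. On $\mathcal H$, this is the operator of Lemma~\ref{l2}. We have
\begin{equation}
P=X+AB,\qquad X=TUH,\qquad BA=V_1.
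\end{equation}
Here $A_{uc}$ is the total weight of the tails of color $c$ at $u$, and $B_{cv}=\mathbf 1\{c(v)=c\}\,k_v^-/n_c$.

Let $M$ be the compression of $HT$ to $\mathcal H$. Its blocks satisfy $\|M_{cc'}\|_F^2\le n_c(V_2)_{cc'}$, and
\begin{align*}
\Delta(z)&:=\det(I-zX)=\det(I-zUM),\\
R(z)&:=(I-zX)^{-1}=I+zT(I-zUM)^{-1}UH.
\end{align*}
By Lemma~\ref{l1}(i), Lemma~\ref{l2} applies to $zM$ for $|z|=b'$ and large $N$. Each $n_c$ is of order $n$, so it also applies to $zM+\tau\sqrt n\,x'x^{T}$, for a small constant $\tau>0$ and any unit vectors $x,x'\in\mathcal H$. The two determinants differ by $\tau\sqrt n\,\Delta(z)\,x^T(I-zUM)^{-1}Ux'$. This quantity therefore has bounded mean square.

Now let $F_1$ and $F_2$ be matrices determined by the conditioning. Apply this bound to the projections onto $\mathcal H$ of the rows of $F_1T$ and the columns of $HF_2$. Since $\Delta R$ is a polynomial in $z$, Cauchy's formula yields
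\begin{equation}
\E\sup_{|z|\le b}\|\Delta\,F_1(R-I)F_2\|_F^2\le\frac Cn\,\|F_1T\|_F^2\,\|HF_2\|_F^2.
\end{equation}
In the same way, $\E\sup_{|z|\le b}|\Delta|^2\le C$.

We have $\|T\|_F^2,\|A\|_F^2\le N$ and $\|H\|_F^2,\|HA\|_F^2\le n$. Also $\|BT\|_F\le\|B\|_F=o(1)$, because $\max_ik_i=o(N)$. Consequently, in probability and uniformly on $|z|\le b$,
\begin{equation}
|\Delta|,\ \|\Delta BR\|_F=O(1),\qquad
\|\Delta R\|_F,\ \|\Delta RA\|_F=O(\sqrt N),\qquad
\Delta\,(BRA-V_1)\to0. \label{est}
\end{equation}
It remains to bound $|\Delta|$ from below.

\subsection{Short Cycles}

We have $\Delta(0)=1$, and each Taylor coefficient of $\Delta$ is bounded in probability. The last relation in Eq.~(\ref{est}) thus implies $BX^jA\to0$ for every fixed $j\ge1$. Expanding $(X+AB)^t$, we obtain for fixed $t$
\begin{equation}
\tr X^t=\tr P^t-\tr\bar V_1^t+o(1) \label{trace}
\end{equation}
in probability.

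Let $\Gamma$ denote a directed cycle of used arcs through distinct nodes. Let $|\Gamma|$ be its length and $\pi_\Gamma$ the product of its weights. A bounded number of specified compatible arcs is present with probability $[1+o(1)]\prod n_c^{-1}$, with one factor for each arc. Sequences that repeat a node contribute $O(\sum_vk_v^2/N^2)=o(1)$ to $\tr V_s^\ell$. Hence, for fixed $\ell$ and $s$,
\begin{equation}
\E\sum_{|\Gamma|=\ell}\pi_\Gamma^s\to\frac1\ell\,\tr\bar V_s^\ell. \label{cyc}
\end{equation}

If two distinct cycles intersect, their union has a node with two incoming arcs. The expected number of copies of a given union, with in-degrees $j_i\ge1$, is at most a constant times $\prod_i\sum_v(k_v/N)^{j_i}$, and this tends to zero. Disjoint pairs of cycles factorize asymptotically. It follows that $S_\ell=\sum_{|\Gamma|=\ell}\pi_\Gamma$ has limiting variance $\ell^{-1}\tr\bar V_2^\ell\le\chi\theta_2^\ell$. It also follows that, with probability $1-o(1)$, every closed walk of bounded length is a repetition of a single cycle. For fixed $t_0$, Eq.~(\ref{trace}) therefore gives
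\begin{equation}
\sum_{t\le t_0}\frac{b^t}t|\tr X^t|\le\sum_{\ell\le t_0}b^\ell|S_\ell-\E S_\ell|+\sum_{|\Gamma|\le t_0}\sum_{j\ge2}(b^{|\Gamma|}\pi_\Gamma)^j+o(1). \label{log}
\end{equation}

The first sum on the right has mean at most $\sqrt\chi\sum_\ell(b^2\theta_2)^{\ell/2}+o(1)$. By Eq.~(\ref{cyc}), Lemma~\ref{l1}(ii), and Markov's inequality, all cycles of length at most $t_0$ satisfy $b'^{|\Gamma|}\pi_\Gamma<1$, with probability at least $1-\delta-o(1)$. On this event, the second sum is at most $(1-b/b')^{-1}\sum_{|\Gamma|\le t_0}b^{2|\Gamma|}\pi_\Gamma^2$. The last sum has mean at most $\chi\sum_\ell(b^2\theta_2)^\ell+o(1)$.

Both series converge. Hence there is a constant $C_1$, \emph{independent of $t_0$}, such that with probability at least $1-2\delta-o(1)$ the left-hand side of Eq.~(\ref{log}) is at most $C_1$ and $|\Delta|\le e^{C_1}$ on $|z|\le b$. On this event the function
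\[
\Delta_0(z)=\exp\Big(-\sum_{t\le t_0}\frac{z^t}{t}\,\tr X^t\Big)
\]
has modulus between $e^{-C_1}$ and $e^{C_1}$ on $|z|\le b$. Its Taylor series agrees with that of $\Delta$ up to order $t_0$. The Schwarz lemma gives $|\Delta-\Delta_0|\le2e^{C_1}(a/b)^{t_0}$ on $|z|\le a$. Choosing $t_0$ large, we conclude that
\begin{equation}
|\Delta(z)|\ge\tfrac12e^{-C_1}\quad\text{for }|z|\le a. \label{lower}
\end{equation}

\subsection{Bound on the Error}

On the event (\ref{lower}), Eq.~(\ref{est}) shows that $BRA\to\bar V_1$ uniformly on $|z|\le a$. Now
\[
\det(I-zP)=\Delta(z)\det(I-zBRA).
\]
By Lemma~\ref{l1}(iii) and Rouch\'e's theorem, this has exactly one zero in $|z|\le a$, which must be $z=1$. Thus $\mu<1/a$.

On the circle $|z|=a$ the matrix $(I-zBRA)^{-1}$ is bounded. By Eqs.~(\ref{est}) and (\ref{lower}),
\[
(I-zP)^{-1}=R+zRA\,(I-zBRA)^{-1}BR
\]
has squared Frobenius norm at most $CN$ on this circle, with probability at least $1-3\delta$ for large $N$. Since $\mu<1/a$, the series $\sum_tz^t(I-J)P^t$ converges there, and Parseval's identity gives
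\[
W(P,a)=\frac1{2\pi N}\int_0^{2\pi}\|(I-J)(I-ae^{i\vartheta}P)^{-1}\|_F^2\,d\vartheta\le C.
\]
As $\delta$ was arbitrary, Theorem~\ref{t1} follows. $\square$

\section{General Bounds}
\label{s5}

We now prove Theorem~\ref{t2}. The main step shows that the two ends of a link must share its benefit, which explains the factor $1/2$ in Eq.~(\ref{new}).

The undirected network converges locally, in probability, to a random tree with root $o$ \cite{Hofstad}. The degree of the root has the given distribution. The degrees of the other nodes are independent and follow the distribution biased by $k$, so the mean branching number is $\kappa-1$.

\subsection{Arbitrary Couplings}

Row $u$ of $P^t$ has unit sum and is supported on the ball $\mathcal B_t(u)$ of radius $t$. Its squared norm is thus at least $1/|\mathcal B_t(u)|$. Rows at distance greater than $2t$ have disjoint supports. Hence
\begin{equation}
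\frac{\|(I-J)P^t\|_F^2}N=\frac1{2N^2}\sum_{u,v}\|P^t(u,\cdot)-P^t(v,\cdot)\|^2\ge\frac1{N^2}\sum_{\mathrm{dist}(u,v)>2t}\frac1{|\mathcal B_t(u)|}. \label{ball}
\end{equation}
The right-hand side does not depend on $P$. For fixed $t$ it converges to $\E|\mathcal B_t(o)|^{-1}$, which by Jensen's inequality is at least a constant times $(\kappa-1)^{-t}$. This proves part (a).

If $P$ is supported on a directed spanning tree and the diagonal, each row of $P^t$ has at most $t+1$ nonzero entries. The same argument then bounds the $t$th term of $W$ below by $a^{2t}/(t+1)-o(1)$. Such couplings sustain no $a>1$, as stated in the Introduction.

\subsection{Sharing of Links}

Suppose that the conclusion of part (b) or (c) fails. Then there is a sequence of networks that converges locally to the tree and carries convex couplings with bounded $W(P,a)$. The weights lie in $[0,1]$, so along a subsequence they converge locally as well. We obtain a stochastic matrix $P$ on the tree. As a local limit, the weighted tree satisfies the mass transport principle \cite{AL}:
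\begin{equation}
\E\sum_vF(o,v)=\E\sum_vF(v,o) \label{mtp}
\end{equation}
for every nonnegative isomorphism-invariant function $F$ of the weighted tree and two of its nodes.

For fixed $t$, the left-hand side of Eq.~(\ref{ball}) converges to $\E\|P^t(o,\cdot)\|^2$, because the rows have norm at most 1 and almost all pairs of rows have disjoint supports. Hence $\sum_ta^{2t}\E\|P^t(o,\cdot)\|^2<\infty$. In this section, fix $b$ with $1<b<a$. The vector
\[
g_u=\sum_{t\ge0}b^tP^t(u,\cdot)
\]
is almost surely square summable for $u=o$, and by Eq.~(\ref{mtp}) for all $u$. Put $\phi_u=\|g_u\|^{-2}\in(0,1]$. One may think of $\phi_u$ as the precision of node $u$.

\begin{lemma}\label{l3}
There are numbers $\Theta_{uv}\ge0$, defined for neighbors $u\sim v$ as functions of the weighted tree, such that

(i) $\Theta_{uv}+\Theta_{vu}\le1$;

(ii) $\sum_{v\sim u}\Theta_{uv}\phi_v\ge b^2\phi_u$;

(iii) if $\Theta_{vu}>0$, then $\Theta_{uv}\phi_v\le2\phi_u$.
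\end{lemma}

\emph{Proof.} Give each walk of length $t$ the weight $b^t$ times its probability under $P$. Let $\zeta_{uv}$ be the total weight of the walks from $u$ that end at their first visit to $v$. The first returns to $u$ have total weight $\zeta_u=bP_{uu}+\sum_{v\sim u}bP_{uv}\zeta_{vu}$. For a link $uv$, write $\omega=\zeta_{uv}\zeta_{vu}$. Since $g_u(u)$ is finite, the relations $g_u(u)=1+\zeta_ug_u(u)$ and $g_u(u)\ge1+\omega g_u(u)$ show that $\zeta_u<1$ and $\omega<1$.

On a tree, a walk from $u$ whose first step is not to $v$ must return to $u$ before it reaches $v$. Hence $\zeta_{uv}=bP_{uv}+(\zeta_u-bP_{uv}\zeta_{vu})\zeta_{uv}$, that is, $(1-\zeta_u)\zeta_{uv}=bP_{uv}(1-\omega)$. Using the unit row sum of $P$, we get
\begin{equation}
m_v:=\frac{\zeta_{uv}/b-\omega}{1-\omega}=\frac{P_{uv}(1-b\zeta_{vu})}{1-\zeta_u},\qquad
\sum_{v\sim u}m_v=1+\frac{(b-1)P_{uu}}{1-\zeta_u}\ge1. \label{m}
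\end{equation}

The link $uv$ splits the tree into two sides. On the side of $v$ we have $g_u=\zeta_{uv}g_v$, and on the side of $u$ we have $g_v=\zeta_{vu}g_u$. Let $q_v$ be the fraction of $\|g_u\|^2$ carried by the side of $v$. Then $\zeta_{uv}^2\phi_u/\phi_v=q_v+\omega^2(1-q_v)$, so
\begin{equation}
q_v=\frac{\zeta_{uv}^2\phi_u/\phi_v-\omega^2}{1-\omega^2}\ge0,\qquad\sum_{v\sim u}q_v\le1. \label{q}
\end{equation}
Set $s=b^2\phi_u/\phi_v$ and $x=s\zeta_{uv}/b$, and define
\begin{equation}
\theta=s(2m_v-q_v)=\frac{2(1+\omega)x-x^2-s\omega(2+\omega)}{1-\omega^2},\qquad
\Theta_{uv}=\min\{s,\max\{\theta,0\}\}. \label{theta}
\end{equation}
By Eqs.~(\ref{m}) and (\ref{q}), the numbers $2m_v-q_v$ sum to at least 1. This remains true after each is clipped to $[0,1]$, which proves (ii).

For (i), let primes denote the same quantities with $u$ and $v$ exchanged. We have $xx'=b^2\omega$ and $s+s'\ge2b^2$. Therefore
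\begin{align*}
(1-\omega^2)(\theta+\theta')&\le2(1+\omega)(x+x')-(x+x')^2-2b^2\omega(1+\omega)\\
&\le(1+\omega)(1+\omega-2b^2\omega)\le1-\omega^2.
\end{align*}
This proves (i) when $\theta$ and $\theta'$ are both positive. In the other cases it suffices to show that $\Theta_{uv}\le1$, which is clear if $s\le1$. Let $s>1$. If $x\le1$, the numerator in Eq.~(\ref{theta}) is at most $1+2\omega-\omega(2+\omega)=1-\omega^2$. If $x>1$, we use $s\ge x^2$, which is equivalent to $q_v\le1$. The numerator is then at most $1-[(1+\omega)x-1]^2\le1-\omega^2$.

For (iii), $\Theta_{vu}>0$ requires $\zeta_{vu}/b>\omega$, and hence $\zeta_{uv}<1/b$. Then $m_v\le\zeta_{uv}/b<b^{-2}$, so $\Theta_{uv}\le2s/b^2=2\phi_u/\phi_v$. $\square$

\subsection{Bounded Degrees}

Multiply Lemma~\ref{l3}(ii) by $\phi_u$, and use Eq.~(\ref{mtp}) and Lemma~\ref{l3}(i). This gives
\[
b^2\,\E\phi_o^2\le\tfrac12\,\E\sum_{v\sim o}\phi_o\phi_v.
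\]
For $\lambda>\kappa-1$, the sum $\psi_u=\sum_x\lambda^{-\mathrm{dist}(u,x)}$ is almost surely finite. For $x\ne u$, one neighbor of $u$ is closer to $x$ and the other $k_u-1$ are farther. The term $x=u$ contributes $k_u/\lambda$ to $\sum_{v\sim u}\psi_v$. Hence $\sum_{v\sim u}\psi_v\le[\lambda+(k_u-1)/\lambda]\psi_u$.

Now use $2\phi_o\phi_v\le\phi_o^2\psi_v/\psi_o+\phi_v^2\psi_o/\psi_v$ and Eq.~(\ref{mtp}). We obtain $2b^2\le\lambda+(k_{max}-1)/\lambda$. Letting $b\to a$ and $\lambda\to\kappa-1$ contradicts the hypothesis of part (b). $\square$

\subsection{Unbounded Degrees}

Hubs make the preceding estimate useless, so we count only paths that do not backtrack. Take $b^2>2$, and let
\[
\mathcal Z_t=\E\sum_{x_0=o,x_1,\ldots,x_t}\ \prod_{i<t}\Theta_{x_ix_{i+1}},
\]
where the sum is over such paths. By Lemma~\ref{l3}(iii), forbidding the backward step removes at most $2\phi_u$ from the sum in Lemma~\ref{l3}(ii). Iterating, and using $\phi\le1$, we get
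\begin{equation}
\mathcal Z_t\ge(b^2-2)^t\,\E\phi_o. \label{Zlow}
\end{equation}

For an upper bound, fix $\lambda>\av{k^{2+\epsilon}}/\av{k}$. Let $Y$ be the minimal nonnegative solution of
\[
Y_{vu}=1+\frac{k_u^\epsilon}{\lambda}\sum_{x\sim u,\,x\ne v}Y_{ux}\qquad(v\sim u).
\]
Iterating this equation expresses $\E\sum_{v\sim o}Y_{ov}$ as a geometric series with ratio $\av{k^{1+\epsilon}(k-1)}/(\lambda\av{k})<1$. This mean is therefore finite.

We claim that each node $u$ has a probability vector $(S_{uv})_{v\sim u}$ such that, for distinct neighbors $v$ and $v'$,
\begin{equation}
\frac{Y_{uv}Y_{uv'}}{Y_{vu}Y_{v'u}}\le(2^\epsilon\lambda)^2(S_{uv}S_{uv'})^{1+\epsilon}. \label{claim}
\end{equation}
Write $k=k_u$ and $p_x=Y_{ux}/\sum_{x'}Y_{ux'}$. Then $Y_{ux}/Y_{xu}\le\lambda k^{-\epsilon}p_x/(1-p_x)$. If all $p_x\le1/2$, set $\tilde p=p$. If instead one neighbor $x_*$ has $p_{x_*}>1/2$, set $\tilde p_{x_*}=1/2$, and set $\tilde p_x=p_x/[2(1-p_{x_*})]\ge p_x$ for the others. In both cases $\tilde p$ is a probability vector, and
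\[
\frac{p_vp_{v'}}{(1-p_v)(1-p_{v'})}\le\tilde p_ve^{3\tilde p_v}\,\tilde p_{v'}e^{3\tilde p_{v'}}.
\]
When neither node is $x_*$, this follows from $1/(1-p)\le e^{2p}$ for $p\le1/2$. When $v=x_*$, the inequality $p_v\le1-p_{v'}$ bounds the left-hand side by $4\tilde p_v\tilde p_{v'}$, and $4<e^{3/2}$.

Next, the choice of $\epsilon$ and Bernoulli's inequality give $e^{3\tilde p}\le k^{\epsilon\tilde p}\le(1+k\tilde p)^\epsilon$. By the weighted inequality of arithmetic and geometric means,
\[
k^{-\epsilon}\tilde p_xe^{3\tilde p_x}\le\tilde p_x(\tilde p_x+1/k)^\epsilon\le2^\epsilon S_{ux}^{1+\epsilon},\qquad
S_{ux}:=\frac{\tilde p_x+\epsilon(\tilde p_x+1/k)/2}{1+\epsilon}.
\]
The numbers $S_{ux}$ sum to 1, and Eq.~(\ref{claim}) follows.

Multiply Eq.~(\ref{claim}) over the interior nodes of a nonbacktracking path $x_0,\ldots,x_t$. The left-hand sides telescope. With $\Lambda=(2^\epsilon\lambda)^{1/(1+\epsilon)}$, and using $Y\ge1$, we obtain
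\begin{equation}
1\le\Lambda^{t-1}\sqrt{S_{x_1x_0}Y_{x_0x_1}}\;\prod_{i=1}^{t-2}\sqrt{S_{x_ix_{i+1}}S_{x_{i+1}x_i}}\;\sqrt{S_{x_{t-1}x_t}Y_{x_tx_{t-1}}}. \label{path}
\end{equation}
On the Hilbert space of square-integrable functions of the rooted weighted tree, define
\[
(\mathcal KF)(u)=\sum_{v\sim u}\Theta_{uv}\sqrt{S_{uv}S_{vu}}\,F(v),\qquad h(u)=\sum_{v\sim u}\sqrt{S_{uv}Y_{vu}}.
\]
The Cauchy--Schwarz inequality and Eq.~(\ref{mtp}) give $\|\mathcal K\|\le1$ and $\|h\|^2\le\E\sum_{v\sim o}Y_{ov}<\infty$. Insert Eq.~(\ref{path}) into each term of $\mathcal Z_t$, and bound the first and last factors $\Theta$ by 1. Then move the root to $x_1$ by Eq.~(\ref{mtp}), and drop the ban on backtracking. The result is
\begin{equation}
\mathcal Z_t\le\Lambda^{t-1}\,(h,\mathcal K^{t-2}h). \label{Zup}
\end{equation}

Finally, Lemma~\ref{l3}(i) and Eq.~(\ref{mtp}) give, for every complex $F$,
\[
|(F,\mathcal KF)|\le\tfrac12\,\E\sum_{v\sim o}\sqrt{S_{ov}S_{vo}}\,|F(o)||F(v)|\le\tfrac12\|F\|^2.
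\]
So the numerical radius of $\mathcal K$, and hence its spectral radius, is at most $1/2$. Comparing Eqs.~(\ref{Zlow}) and (\ref{Zup}) as $t\to\infty$ yields $b^2-2\le\Lambda/2=(\lambda/2)^{1/(1+\epsilon)}$. Letting $b\to a$ and $\lambda\to\av{k^{2+\epsilon}}/\av{k}$ contradicts the hypothesis of part (c). This completes the proof of Theorem~\ref{t2}. $\square$

\section{Coupling Cost}
\label{s6}

The same coupling also lowers the cost, defined in Ref.~\cite{MZK} as the total link strength $\tr(\sigma G)$ needed for synchronization. Stability requires $N-1$ eigenvalues of $\sigma G$ to have real part greater than $1-1/a$. In units of $N(1-1/a)$, no coupling can therefore cost less than $1-1/N$. The estimate of Ref.~\cite{MZK} for $\beta=1$ is $(1-2/\sqrt{\av{k}})^{-1}$.

Let $1<a^2<r$, and choose $\sigma$ with
\[
\frac{1-1/a}{1-r^{-1/2}}<\sigma\le1.
\]
Then $a'=a\sigma/[1-a(1-\sigma)]$ lies in $[a,\sqrt r)$. Take $P$ from Theorem~\ref{t1} at a rate between $a'$ and $\sqrt r$. By Eq.~(\ref{W}) and the Cauchy--Schwarz inequality, $(I-J)(I-z'P)^{-1}$ is analytic on $|z'|\le a'$, with Frobenius norm $O(\sqrt N)$. The convex coupling $P_\sigma=(1-\sigma)I+\sigma P$ satisfies
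\[
(I-zP_\sigma)^{-1}=\frac{(I-z'P)^{-1}}{1-z(1-\sigma)},\qquad z'=\frac{z\sigma}{1-z(1-\sigma)},
\]
and $|z|\le a$ implies $|z'|\le a'$. By Parseval's identity, $W(P_\sigma,a)$ stays bounded. The total link strength of $P_\sigma$ is at most $\sigma N$.

Every normalized cost above $(1-r^{-1/2})^{-1}$ therefore suffices for a size-independent error. When $\av{k^2}=\infty$, the cost can be brought arbitrarily close to the absolute lower bound.

\section{Concluding Remarks}
\label{s7}

We have optimized the synchronizability of a given random network under the requirement that the synchronization error not grow with its size. For convex couplings, the threshold is $a_c^2=k/2$ on regular networks of even degree $k\ge6$. It is asymptotic to $\av{k^2}/(2\av{k})$ on heterogeneous networks of large minimum degree that satisfy a moment condition, and it is infinite when $\av{k^2}$ diverges. For our coupling, the nonzero eigenvalues of $G=I-P$ lie in a disk around 1 whose radius can be made arbitrarily close to $r^{-1/2}$. This spectral statement can be used with the master stability function of any oscillator.

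The results also bear on the paradox of heterogeneity. For finite $\kappa$, the typical distance between nodes is $\ell\sim\ln N/\ln(\kappa-1)$ \cite{Hofstad}. Since $r\ge(\kappa-1)/2$, Theorems~\ref{t1} and \ref{t2}(a) give
\[
\frac{\ln N}{2\ell}-\frac{\ln2}2-o(1)\le\ln a_c\le\frac{\ln N}{2\ell}+o(1).
\]
Once the weights are optimized, the distance between oscillators thus determines the synchronizability of these networks, up to a factor $\sqrt2$ in $a_c$.

Our analysis concerns the linear response around the synchronized state and does not address basins of attraction. At fixed $k_{min}$, for heterogeneous networks with finite $\kappa$, it gives explicit bounds on $a_c$ but not its exact value. For couplings with negative entries, the threshold for $a^2$ lies between $r$ and $\kappa-1$, and its position in this interval remains open.

\end{document}
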